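\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A product formula for volumes by counting monomials]{A product formula for volumes of divisors\\ by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

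\begin{abstract}
We give a short proof of the Choi--Jung--Park--Won product formula for volumes, using neither Okounkov bodies nor Fujita approximation. Their first inequality is proved as stated. Their second inequality is false as stated: we give a counterexample, and prove it under the original hypotheses with a correction along the divisors that map into codimension at least two in the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a $\Q$-divisor on a smooth complex projective variety $X$ of dimension $n$, and let $F\subseteq X$ be a subvariety of dimension $e$. Write $h^0(X|F,mD)$ for the rank of the map restricting global sections of $\cO_X(\lfloor mD\rfloor)$ to $F$. The \emph{volume} and the \emph{restricted volume} of $D$ are
\[
\vol_X(D)=\limsup_{m\to\infty}\frac{h^0(X,\cO_X(\lfloor mD\rfloor))}{m^n/n!},\qquad
\vol_{X|F}(D)=\limsup_{m\to\infty}\frac{h^0(X|F,mD)}{m^e/e!}.
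\]
If $D$ is effective and $F\not\subseteq\Supp D$, the \emph{augmented restricted volume} is $\vol^+_{X|F}(D)=\lim_{\eps\to0^+}\vol_{X|F}(D+\eps A)$, where $A$ is a fixed ample divisor.

An \emph{algebraic fiber space} is a surjective morphism $f\colon X\to Y$ of smooth projective varieties with connected fibers. We always put $n=\dim X$, $d=\dim Y$ and $e=n-d$. Let $F$ be a general fiber, and let $D\sim_\Q f^*D_Y+R$ with $D$ and $D_Y$ big and $R$ effective. The main theorem of Choi, Jung, Park and Won \cite[Theorem 1.1]{CJPW} makes two assertions. The first is the inequality
\begin{equation}\label{first}
\frac{\vol_X(D)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{\vol^+_{X|F}(R)}{e!}.
\end{equation}
The second is that, if $f_*\cO_X(mR)$ is weakly positive for all sufficiently divisible $m>0$, then
\begin{equation}\label{second}
\frac{\vol_X(D)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{\vol_F(R|_F)}{e!}.
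\end{equation}

The second assertion cannot be proved as it stands, because it fails on the blow-up of $\PP^2\times\PP^1$ at a point (Example~\ref{ex:counter}). The failure is caused by the \emph{$f$-exceptional} prime divisors, that is, the finitely many prime divisors $\Gamma\subseteq X$ with $\codim_Y f(\Gamma)\geq2$. Our main result shows that they are the only obstruction.

\begin{theorem}\label{main}
Let $f\colon X\to Y$ be an algebraic fiber space with general fiber $F$, and let $E$ be the sum of the $f$-exceptional prime divisors. Let $D$ and $D_Y$ be big divisors on $X$ and $Y$, and let $R$ be a divisor with $D\sim_\Q f^*D_Y+R$.
\begin{enumerate}
\item If $R$ is effective, then \eqref{first} holds.
\item If $f_*\cO_X(mR)$ is weakly positive for all sufficiently divisible $m>0$, then
\begin{equation}\label{corrected}
\sup_{t\in\Z_{\geq0}}\frac{\vol_X(D+tE)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{\vol_F(R|_F)}{e!}.
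\end{equation}
If moreover $E=0$, or these sheaves are reflexive, then \eqref{second} holds.
\end{enumerate}
\end{theorem}

Note that $E=0$ when $f$ is equidimensional, for instance when $f$ is flat or $Y$ is a curve. In (1), $F$ may be any smooth fiber not contained in $\Supp R\cup\Supp A$. In (2), the point $f(F)$ has to avoid one proper closed subset of $Y$ for each $m$, so ``general'' means very general, as it does in the proof in \cite{CJPW}. Weak positivity is Viehweg's notion, the same as in \cite{CJPW}.

\begin{definition*}[{\cite[Definition 1.2]{V}}]
For a torsion-free coherent sheaf $\cF$ on $Y$, put $\hat S^k(\cF)=(S^k\cF)^{\vee\vee}$. The sheaf $\cF$ is \emph{weakly positive} if there is a nonempty open set $U\subseteq Y$ with the following property: given an ample Cartier divisor $H$ and an integer $a>0$, the sheaf $\hat S^{ak}(\cF)\otimes\cO_Y(kH)$ is generated over $U$ by global sections for some $k>0$.
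\end{definition*}

The correction in \eqref{corrected} disappears on a suitable birational model. By a \emph{Viehweg model} of $f$ we mean an algebraic fiber space $f'\colon X'\to Y'$ with birational morphisms $\tau'\colon X'\to X$ and $\tau\colon Y'\to Y$ such that $f\tau'=\tau f'$ and every $f'$-exceptional prime divisor is $\tau'$-exceptional. Part (1) of the next corollary is what the argument of \cite{CJPW} for \eqref{second} actually establishes (see Remark~\ref{rem:gap}). Part (2) is Kawamata's formula \cite[Theorem 0.1]{K}, the main application in \cite{CJPW}.

\begin{corollary}\label{cor}
Let $f\colon X\to Y$ be an algebraic fiber space with very general fiber $F$.
\begin{enumerate}
\item Let $D$, $D_Y$, $R$ be as in Theorem~\ref{main}. If, on some Viehweg model, $f'_*\cO_{X'}(m\tau'^*R)$ is weakly positive for all sufficiently divisible $m>0$, then \eqref{second} holds.
\item The canonical volumes satisfy
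\[
\frac{\vol_X(K_X)}{n!}\geq\frac{\vol_Y(K_Y)}{d!}\cdot\frac{\vol_F(K_F)}{e!}.
\]
\end{enumerate}
\end{corollary}

The general plan goes back to Viehweg \cite{V} and Kawamata \cite{K}: extend sections from $F$ by weak positivity, multiply them by sections from $Y$, and absorb the auxiliary ample divisor in a big one. The difficulty is that weak positivity only extends the image of $S^kH^0(F,mR|_F)$ in $H^0(F,kmR|_F)$, with no control on $k$, and one must show that this gives enough sections. Kawamata, who treats canonical divisors, does so by Fujita's approximation theorem \cite{F}. The proof in \cite{CJPW} uses Fujita's theorem, the continuity of restricted volumes \cite{ELMNP}, and the volume formula for Okounkov bodies of complete and restricted linear series \cite{LM,KK}. The later generalization by Choi and Park \cite{CP} also relies on Fujita approximation and Okounkov bodies.

We replace all of these tools by division with remainder. If functions $s_1,\dots,s_r$ of $e$ variables $z_1,\dots,z_e$ have distinct leading monomials, then so do the $rk^e$ functions
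\[
s_j^k\,z_1^{\beta_1}\cdots z_e^{\beta_e},\qquad 1\leq j\leq r,\quad 0\leq\beta_1,\dots,\beta_e<k .
\]
Thus the pure powers $s_j^k$ already account for the full growth rate. The monomials have poles of order $O(k)$, which is negligible in degree $km$ when $m$ is large. Carrying out this count on the base and on the fiber at once gives Lemma~\ref{key}, from which both parts of Theorem~\ref{main} follow. The only outside results used for the theorem are the homogeneity of the volume, Kodaira's lemma and generic base change. We do not even need to know that the upper limits defining the volumes are limits.

Counting sections by leading monomials is Okounkov's idea \cite{O} (see also \cite{LM,KK}), and our coordinates are a local form of the fiber-type flags of \cite{CJPW}. The count above is a discrete version of the classical bound $\#(K\cap\Z^e)\leq\vol(K+[0,1]^e)$ for a convex body $K$. It also imitates the monomial basis of a polynomial ring over its subring of Frobenius powers.

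Section~\ref{sec:prelim} fixes notation and lists the facts we quote. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:proofs}, and the counterexamples are given in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Varieties are defined over $\C$, and divisors have rational coefficients. For a divisor $L$ on a smooth projective variety $Z$, we view the sections of $\cO_Z(\lfloor L\rfloor)$ as rational functions:
\[
H^0(Z,L)=\{\varphi\in\C(Z)^\times\mid\dv\varphi+L\geq0\}\cup\{0\}.
\]
We use the following basic facts from \cite[Sections 2.2.A and 2.2.C]{L}. The volume is homogeneous, that is, $\vol_Z(aL)=a^{\dim Z}\vol_Z(L)$ for rational $a>0$. Hence it depends only on the $\Q$-linear equivalence class of $L$. It does not decrease when an effective divisor is added. Kodaira's lemma says that, if $D$ is big and $G$ is any divisor, then $cD-G$ is $\Q$-linearly equivalent to an effective divisor for some integer $c>0$.

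Fix a point $x\in Z$ and local parameters $z_1,\dots,z_{\dim Z}\in\cO_{Z,x}$. The \emph{leading exponent} $\nu_Z(\varphi)$ of a nonzero $\varphi\in\cO_{Z,x}$ is the lexicographically smallest exponent in its Taylor series. It is additive on products, so it extends to a homomorphism $\nu_Z\colon\C(Z)^\times\to\Z^{\dim Z}$. For a finite-dimensional subspace $V\subseteq\C(Z)$, clearing denominators and putting a basis in echelon form gives
\begin{equation}\label{count}
\dim V=\#\,\nu_Z(V\setminus\{0\}).
\end{equation}

Now let $F=f^{-1}(y)$ be a \emph{smooth fiber} of an algebraic fiber space $f\colon X\to Y$, meaning that $f$ is smooth along $F$. We say that $\sigma\in\C(X)$ \emph{extends} $s\in\C(F)$ if $\sigma$ is regular at the generic point of $F$ and $\sigma|_F=s$. At a point $x\in F$, choose local parameters $z_1,\dots,z_n$ on $X$ such that $z_1,\dots,z_d$ are pulled back from local parameters at $y$. Then $z_1,\dots,z_d$ generate the ideal of $F$ at $x$, and the remaining $z_i$ restrict to local parameters on $F$. We call such parameters \emph{adapted}. For $u\in\C(Y)^\times$, and for $\sigma$ extending $s\in\C(F)^\times$, they give
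\begin{equation}\label{adapted}
\nu_X(f^*u)=(\nu_Y(u),0),\qquad \nu_X(\sigma)=(0,\nu_F(s))\qquad\text{in }\Z^d\times\Z^e.
\end{equation}
The first formula is clear. For the second, write $\sigma$ as a quotient of two elements of $\cO_{X,x}$ that do not vanish identically on $F$, and note that the monomials free of $z_1,\dots,z_d$ precede all the others.

The following results are needed only for Corollary~\ref{cor}(2).

\begin{theorem}[{\cite[Lemma 7.3, Theorem III and Corollary IV]{V}}]\label{viehweg}
Every algebraic fiber space $f\colon X\to Y$ has a Viehweg model. The sheaves $f_*\cO_X(mK_{X/Y})$ are weakly positive for all $m>0$. If $Y$ and the very general fiber are of general type, then so is $X$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

Let $f$, $D$, $D_Y$ and $R$ be as in Theorem~\ref{main}. We may assume that $D=f^*D_Y+R$. All the counting is done in the next lemma, whose point is that the bound does not depend on $k$.

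\begin{lemma}\label{key}
Given a smooth fiber $F$ and a divisor $A$ on $X$, there is a constant $c>0$ with the following property. Let $B$ be an effective divisor on $X$, let $\eps>0$ be rational, and let $m,k>0$ be integers. Let $V\subseteq\C(F)$ be a finite-dimensional subspace such that, for each $s\in V$, some element of $H^0(X,km(R+B+\eps A))$ extends $s^k$. Then
\[
\Big(1+c\eps+\frac cm\Big)^n\,\frac{\vol_X(D+B)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{\dim V}{m^e}.
\]
\end{lemma}

\begin{proof}
Take adapted parameters $z_1,\dots,z_n$ at a point of $F$. Choose an effective divisor $G$ on $X$ such that $G\geq A$ and $G$ is at least the sum of the polar divisors of the $z_i$. By Kodaira's lemma, choose an integer $c>0$ such that $cD-G$ is $\Q$-linearly equivalent to an effective divisor.

Fix an integer $p>0$ and put $\delta=\eps+1/p+1/m$. By \eqref{count}, there are a basis $(u_i)$ of $H^0(Y,pD_Y)$ and a basis $(s_j)$ of $V$, each with pairwise distinct leading exponents. Let $\sigma_j\in H^0(X,km(R+B+\eps A))$ extend $s_j^k$. For a positive multiple $N$ of $pkm$, consider the functions
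\[
(f^*u_i)^{N/p}\cdot\sigma_j^{N/(km)}\cdot z^{(\alpha,\beta)},\qquad
\alpha\in\{0,\dots,\tfrac Np-1\}^d,\quad\beta\in\{0,\dots,\tfrac Nm-1\}^e .
\]
The three factors are sections of $Nf^*D_Y$, of $N(R+B+\eps G)$ and of $(\frac Np+\frac Nm)G$, so the product lies in $H^0(X,N(D+B+\delta G))$. By \eqref{adapted}, its leading exponent is
\[
\Big(\frac Np\,\nu_Y(u_i)+\alpha,\ \ \frac Nm\,\nu_F(s_j)+\beta\Big).
\]
Division with remainder by $N/p$ and by $N/m$ recovers $i,\alpha,j,\beta$ from this vector. The leading exponents are therefore distinct, and \eqref{count} gives
\[
h^0\big(X,N(D+B+\delta G)\big)\ \geq\ h^0(Y,pD_Y)\Big(\frac Np\Big)^d\cdot\dim V\Big(\frac Nm\Big)^e .
\]
The difference $(1+c\delta)(D+B)-(D+B+\delta G)=\delta(cD-G)+c\delta B$ is $\Q$-linearly equivalent to an effective divisor. Dividing by $N^n$ and letting $N\to\infty$, we obtain
\[
(1+c\delta)^n\,\frac{\vol_X(D+B)}{n!}\ \geq\ \frac{\vol_X(D+B+\delta G)}{n!}\ \geq\ \frac{h^0(Y,pD_Y)}{p^d}\cdot\frac{\dim V}{m^e}.
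\]
Now take the upper limit as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $A$ be ample, and let $F$ be a smooth fiber not contained in $\Supp R\cup\Supp A$. Apply Lemma~\ref{key} with $B=0$, $k=1$, and $V$ the space of restrictions to $F$ of the elements of $H^0(X,m(R+\eps A))$. Since $\dim V=h^0(X|F,m(R+\eps A))$, the upper limit as $m\to\infty$ gives
\[
(1+c\eps)^n\,\frac{\vol_X(D)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{\vol_{X|F}(R+\eps A)}{e!}.
\]
Letting $\eps\to0$ proves \eqref{first}.

\smallskip
(2) Let $m$ range over the positive multiples of a sufficiently divisible integer, and put $\cF_m=f_*\cO_X(mR)$. Fix an ample Cartier divisor $H$ on $Y$. Let $F=f^{-1}(y)$ be a smooth fiber not contained in $\Supp R\cup\Supp f^*H$. By generic base change, for very general $y$ and every $m$, the sheaf $\cF_m$ is locally free near $y$ with fiber $H^0(F,mR|_F)$ at $y$. We may also assume that $y$ lies in the open set on which $\cF_m$ is weakly positive, for every $m$.

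Fix $m$ and put $V=H^0(F,mR|_F)$. For some $k>0$, the source of the multiplication map
\[
\hat S^k(\cF_m)\otimes\cO_Y(kH)\longrightarrow\cF_{km}^{\vee\vee}\otimes\cO_Y(kH)
\]
is generated at $y$ by global sections. On the fibers at $y$, this map is the multiplication $S^kV\to H^0(F,kmR|_F)$. So for each $s\in V$, the target has a global section with value $s^k$ at $y$.

The torsion-free sheaf $\cF_{km}$ equals its double dual outside a closed set $Z\not\ni y$ of codimension at least two. A nonzero global section of the target is therefore a rational function $\sigma$ on $X$ with $\dv\sigma+kmR+kf^*H\geq0$ outside $f^{-1}(Z)$. These sections span a finite-dimensional space, and every prime divisor in $f^{-1}(Z)$ is a component of $E$. Hence they all lie in
\[
H^0\big(X,km(R+t_mE+\tfrac1m f^*H)\big)
\]
for some integer $t_m\geq0$. We can take $t_m=0$ if $E=0$ or if $\cF_{km}$ is reflexive. Lemma~\ref{key}, with $A=f^*H$, $B=t_mE$ and $\eps=1/m$, now gives
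\[
\Big(1+\frac{2c}m\Big)^n\,\frac{\vol_X(D+t_mE)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{d!}\cdot\frac{h^0(F,mR|_F)}{m^e},
\]
where $c$ is independent of $m$. By homogeneity, the last factor has upper limit $\vol_F(R|_F)/e!$ as $m\to\infty$. This proves \eqref{corrected}, and it proves \eqref{second} when all the $t_m$ are zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $E'$ be the sum of the $f'$-exceptional prime divisors on a Viehweg model. It is $\tau'$-exceptional, and the very general fiber of $f'$ maps birationally onto a fiber of $f$. Pulling back a Cartier divisor by a birational morphism of smooth projective varieties and adding an effective exceptional divisor does not change its sections, so these operations preserve volumes.

(1) Apply \eqref{corrected} to $f'$ and $\tau'^*D\sim_\Q f'^*\tau^*D_Y+\tau'^*R$. Since $\vol_{X'}(\tau'^*D+tE')=\vol_X(D)$ for all $t\geq0$, the result is \eqref{second}.

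(2) We may assume that $Y$ and $F$ are of general type, since otherwise the right-hand side is zero. By Theorem~\ref{viehweg}, there is a Viehweg model, and \eqref{corrected} applies to $K_{X'}=f'^*K_{Y'}+K_{X'/Y'}$. The divisor $K_{X'}+tE'$ is the sum of $\tau'^*K_X$ and an effective $\tau'$-exceptional divisor, so its volume is $\vol_X(K_X)$. The canonical volumes of the base and the fiber are unchanged for the same reason.
\end{proof}

\begin{remark}
The supremum in \eqref{corrected} is attained, although we did not need this. By \cite[Lemma III.5.10]{N}, there is an effective divisor $B$ supported on $E$ such that $(f_*\cO_X(\lfloor mD\rfloor))^{\vee\vee}=f_*\cO_X(\lfloor m(D+B)\rfloor)$ for all $m>0$. Thus $\vol_X(D+tE)=\vol_X(D+B)$ whenever $tE\geq B$.
\end{remark}

\section{Examples}\label{sec:examples}

The first example satisfies all the hypotheses of \cite[Theorem 1.1]{CJPW} and violates \eqref{second}. It also shows that \eqref{corrected} is sharp.

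\begin{example}\label{ex:counter}
Let $H$ be a line in $Y=\PP^2$, let $o\in Y$ be a point with ideal sheaf $\mathfrak m$, and let $w$ be an affine coordinate on $\PP^1$. Let $X$ be the blow-up of $Y\times\PP^1$ at $(o,0)$, and let $f\colon X\to Y$ be the projection. The exceptional divisor $E$ of the blow-up is the only $f$-exceptional prime divisor. Let $P$ be the total transform of $Y\times\{0\}$, and let $R=P-E$ be its strict transform. Then $R$ is effective and $\vol_F(R|_F)=1$.

Locally over $Y$, a section of $\cO_X(mP)$ is a polynomial $\sum_{j=0}^m g_jw^{m-j}$ with $g_j\in\cO_Y$. It vanishes to order at least $m$ at $(o,0)$ exactly when $g_j\in\mathfrak m^j$ for all $j$. Therefore
\[
f_*\cO_X(mR)\cong\cO_Y\oplus\mathfrak m\oplus\dots\oplus\mathfrak m^m .
\]
This sheaf is trivial on $Y\setminus\{o\}$, so all its reflexive symmetric powers are trivial vector bundles on $Y$. In particular, it is weakly positive for every $m>0$.

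Take $D_Y=aH$ with $0<a\leq1$ rational, and $D=f^*D_Y+R$. When $am$ is an integer,
\[
h^0(X,mD)=\sum_{j=0}^{am}\left[\binom{am+2}{2}-\binom{j+1}{2}\right]=\frac{a^3}{3}m^3+O(m^2).
\]
So $D$ is big, and
\[
\frac{\vol_X(D)}{3!}=\frac{a^3}{3}\ <\ \frac{a^2}{2}=\frac{\vol_Y(D_Y)}{2!}\cdot\frac{\vol_F(R|_F)}{1!}.
\]
The ratio of the two sides tends to zero with $a$, so no positive constant factor can repair \eqref{second}. On the other hand, for $t\geq1$ we have $\vol_X(D+tE)=\vol_X(af^*H+P)=3a^2$, and \eqref{corrected} is an equality.
\end{example}

\begin{remark}\label{rem:gap}
Letting $a\to0$ in \eqref{first} shows that $\vol^+_{X|F}(R)=0$ in Example~\ref{ex:counter}. This contradicts the equality $\vol^+_{X|F}(R)=\vol_F(R|_F)$ in \cite[Lemma 3.1]{CJPW}. The proof of that lemma passes to a Viehweg model, and deduces the weak positivity of $f'_*\cO_{X'}(m\tau'^*R)$ from a generically surjective map out of $\tau^*f_*\cO_X(mR)$. The same step occurs in the proof of \cite[Lemma 3.1]{CP}. However, birational pullback does not preserve weak positivity of torsion-free sheaves. For instance, $\mathfrak m$ is weakly positive, while its pullback to the blow-up of $o$ surjects onto $\cO(-C)$, where $C$ is the exceptional curve, and $-C$ is not pseudoeffective. Corollary~\ref{cor}(1) takes the conclusion of this step as its hypothesis. Kawamata's formula is unaffected, since Viehweg's theorem applies to $f'$ directly.
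\end{remark}

Assuming that $D$ is ample does not restore \eqref{second} either.

\begin{example}
On the same threefold, take $D_Y=2H$ and $R=2P-E$. Again $R$ is effective, and $f_*\cO_X(mR)$ is trivial on $Y\setminus\{o\}$, hence weakly positive. The divisor $D=2(f^*H+P)-E$ is ample, because $\cO(1,1)$ is very ample on $\PP^2\times\PP^1$. Since $D^3=24-1$, we find
\[
\frac{\vol_X(D)}{3!}=\frac{23}{6}\ <\ 4=\frac{\vol_Y(D_Y)}{2!}\cdot\frac{\vol_F(R|_F)}{1!}.
\]
\end{example}

\begin{thebibliography}{ELMNP}

\bibitem[CJPW]{CJPW} S. R. Choi, S.-J. Jung, J. Park and J. Won, \emph{A product formula for volumes of divisors via Okounkov bodies}, arXiv:1806.05365.

\bibitem[CP]{CP} S. R. Choi and J. Park, \emph{On subadditivity of Okounkov bodies for algebraic fiber spaces}, arXiv:2111.01386.

\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

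\bibitem[F]{F} T. Fujita, \emph{Approximating Zariski decomposition of big line bundles}, Kodai Math. J. \textbf{17} (1994), 1--3.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem[K]{K} Y. Kawamata, \emph{A product formula for volumes of varieties}, arXiv:0704.1014.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, Berlin, 2004.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[N]{N} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, Tokyo, 2004.

\bibitem[O]{O} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

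\bibitem[V]{V} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, in: Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math. \textbf{1}, North-Holland, Amsterdam, 1983, 329--353.

\end{thebibliography}

\end{document}
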